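\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Sha}{\mathrm{Sha}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Pic}{Pic}
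\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title{Weil-\'etale Cohomology of 1-Motives over Number Rings\\ and Special Values of L-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Tran expressed the special value at zero of an Artin L-function of toric type, up to sign, as the Weil-\'etale Euler characteristic of a $\Z$-constructible sheaf. We extend this formula, with its exact sign, to smooth commutative group spaces of any dimension over a ring of integers, and to integral models of 1-motives. Nothing is assumed about reduction or ramification. The formula is unconditional when there is no abelian part. In general we prove that it is equivalent to the Birch and Swinnerton-Dyer conjecture for the abelian part. We apply it to the zeta functions of singular arithmetic surfaces at $s=1$.
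\end{abstract}

\section{Introduction}

Let $K$ be a number field and $X=\Spec(O_K)$. For a Galois lattice $M$, Tran \cite{Tra16} proved that $L_S^*(M,0)=\pm\chi_U(j_*M)$, where $\chi_U$ is a Weil-\'etale Euler characteristic on $U=\Spec(O_{K,S})$. A $\Z$-constructible sheaf such as $j_*M$ is a smooth commutative group space of relative dimension zero. We remove the restriction on the dimension.

Our coefficients are the \emph{$\Z$-constructible 1-motives} $\cM=[\cY\to\cG]$ of Definition \ref{def_motive}. They include all $\Z$-constructible sheaves, all smooth commutative group schemes of finite type over $X$, the Picard spaces of relative curves, and a model of every 1-motive over $K$. Each has an L-function $L(\cM,s)$, built from its fibres, and an abelian part $A$, which is an abelian variety over $K$. The paper has two goals.

\begin{enumerate}
\item We attach groups $H^n_W(\cM)$ and an Euler characteristic $\chi(\cM)>0$ to every $\cM$ that satisfies the natural finiteness and duality conditions. We call such $\cM$ \emph{admissible} (Definition \ref{def_adm}). The Euler characteristic is multiplicative in all short exact sequences. A single pairing accounts for the regulator of units, the factors $\log N(v)$ and the N\'eron--Tate height.

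\item We compute the leading term of $L(\cM,s)$ at zero. Put
\[ e(\cM)=\rk\Hom(\cM,\Gm)-\rk\Ext^1(\cM,\Gm),\qquad
a(\cM)=\rk\,(\cG/\cG^0)(K)-\rk\cY(K).\]
If $\Sha(A)$ is finite, let $B(A)$ be the leading coefficient of $L(A,s)$ at $s=1$ predicted by Birch and Swinnerton-Dyer; see \eqref{eq_BSD}.

\begin{thm}\label{main}
Let $\cM$ be a $\Z$-constructible 1-motive over $X$ with abelian part $A$.
\begin{enumerate}
\item[(1)] $\cM$ is admissible if and only if $\Sha(A)$ is finite.
\item[(2)] The function $L(\cM,s)L(A,s+1)$ is meromorphic on $\mathbb{C}$. If $\Sha(A)$ is finite, then
\[ L(\cM,s)\,L(A,s+1)\sim(-1)^{a(\cM)}\chi(\cM)\,B(A)\,s^{e(\cM)+\rk A(K)}\qquad(s\to0).\]
\item[(3)] If $A=0$, then $\cM$ is admissible and
\begin{equation}\label{eq_main}
\ord_{s=0}L(\cM,s)=e(\cM),\qquad L^*(\cM,0)=(-1)^{a(\cM)}\chi(\cM).
\end{equation}
For general $A$, this conclusion is equivalent to the full Birch and Swinnerton-Dyer conjecture for $A$.
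\end{enumerate}
\end{thm}
\end{enumerate}

Tran's theorem builds on work of Bienenfeld and Lichtenbaum. It is the case where $\cM$ is the extension by zero of $j_*M$, and the sign left open there is $(-1)^{\rk M^{G_K}}$. A.~Morin extended it to all $\Z$-constructible sheaves \cite{AM21} and to the duals of tamely ramified ones \cite{AM22}, and Morin and Suzuki \cite{MS25} removed the tameness. These results cover \'etale groups and groups built from N\'eron models of tori. For 1-motives over function fields there is the formula of Geisser and Suzuki \cite{GS22}, and Theorem \ref{main} is its number field counterpart.

The new unconditional cases are arbitrary smooth models of tori, groups with a unipotent part, extensions of $\Z$-constructible sheaves by all of these, and 1-motives without abelian part. There are also unconditional cases in which $L(\cM,s)$ is not made of Artin L-functions. By Burungale and Flach \cite{BF24}, \eqref{eq_main} holds whenever $A$ is isogenous to a product of elliptic curves $E/K$ with complex multiplication by the ring of integers of an imaginary quadratic field $k$, with $K(E_{tor})/k$ abelian and $L(E/K,1)\neq0$.

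Several ideas are borrowed. The regulator pairing extends that of \cite{Tra16} by means of Bloch's description of heights \cite{Blo80}. The replacement of divisible groups by lattices, and the use of a Lie algebra, follow \cite{BM14,FM18,AM22}. The reduction by isogenies and Artin induction goes back to Ono and Tate. In the $p$-adic language of Fontaine and Perrin-Riou \cite{FPR94}, the reduction of a mixed motive to its pure pieces is part of the formalism; here we prove an integral statement for every smooth model. We do not prove any new case of the Birch and Swinnerton-Dyer conjecture. Nor do we reach Artin characters with irrational values, for which the analogue of \eqref{eq_main} is the strong Stark conjecture.

Groups with \'etale, unipotent, toric and abelian parts all at once arise as Picard spaces of singular surfaces. This gives the following application. For regular surfaces, a result of this kind is due to Flach and Siebel \cite{FS22}.

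\begin{thm}\label{main_2}
Let $Z$ be a Cohen--Macaulay scheme of pure dimension two, projective and flat over $\Z$, with $c$ irreducible components. Let $J$ be the Jacobian of the normalization of $(Z_\Q)_{red}$. Let $D\subset Z$ be a sufficiently ample relative effective Cartier divisor, $\mathcal P$ the space of line bundles on $Z$ trivialized along $D$, and $\mathcal R=\mathrm{Res}_{D/\Z}\Gm$. Then the full Birch and Swinnerton-Dyer conjecture for $J$ holds if and only if $\mathcal P$ is admissible and
\[ \ord_{s=1}\zeta(Z,s)=e(\mathcal P)-e(\mathcal R),\qquad
\zeta^*(Z,1)=(-1)^c\,\frac{\chi(\mathcal P)}{\chi(\mathcal R)}.\]
In particular these formulas hold if all components of $Z_{\overline\Q}$ have geometric genus zero.
\end{thm}

Section 2 introduces the coefficients, their cohomology and the pairings. Section 3 defines admissibility and the Weil-\'etale groups, and Section 4 treats the Euler characteristic. The two theorems are proved in Section 5, which ends with an example. The appendix fixes the conventions on determinants used in Section 4.

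\section{The Cohomology of $\Z$-Constructible 1-Motives}

All groups are commutative. For an abelian group $B$ we write $[B]$ for its order, $B_\R=B\otimes\R$, $B^*=\Hom(B,\Z)$ and $B^D=\Hom(B,\Q/\Z)$. The inclusions of the generic point and of a closed point $v$ of $X$ are $j$ and $i_v$. Exact sequences and $\Ext$ groups are taken on the big \'etale site. We identify a $\Z$-constructible sheaf \cite[II.0]{Mil06} with the \'etale algebraic space that represents it. This changes neither its cohomology nor its $\Ext$ groups into $\Gm$.

\subsection{The Coefficients}

\begin{defn}\label{def_motive}
A \emph{$\Z$-constructible group} is a smooth group algebraic space $\cG$ over $X$ whose zero section is an immersion and whose sheaf of components $\Phi=\cG/\cG^0$ is $\Z$-constructible. It is a \emph{connected model} if it is a separated scheme with connected fibres.

A \emph{$\Z$-constructible 1-motive} is a complex $\cM=[\cY\to\cG]$ in degrees $-1$ and $0$, where $\cG$ is a $\Z$-constructible group and $\cY$ is a $\Z$-constructible sheaf such that $\cY\to j_*j^*\cY$ is injective. We identify $\cG$ with $[0\to\cG]$. Exact sequences are termwise exact.
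\end{defn}

\begin{examp}
A 1-motive $[Y\to G]$ over $K$ gives a map from $j_*Y$ to the N\'eron lft-model of $G$. Let $\cG$ be the open subgroup generated by the image and the identity component. Then $[j_*Y\to\cG]$ is a $\Z$-constructible 1-motive.
\end{examp}

By Chevalley's theorem, $G=\cG^0_K$ is an extension
\begin{equation}\label{eq_chev}
0\to T\times\Ga^u\to G\to A\to0,
\end{equation}
with $T$ a torus and $A$ an abelian variety. We call $A$ the \emph{abelian part} of $\cM$. We put $\Lie\cM=\Lie\cG$, a free abelian group of finite rank.

The space $\cG^0$ is of finite type. Let $\cN$ be the schematic closure of its zero section. It is flat, has trivial generic fibre and contains the zero section as an open subspace. Hence it is \'etale, and is a constructible sheaf. The quotient $\cG^0/\cN$ is separated, so it is a scheme by \cite[4.B]{Ana73}. Thus $\cM$ has a filtration with successive quotients
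\begin{equation}\label{eq_filt}
\cN,\qquad \cG^0/\cN,\qquad \Phi,\qquad \cY[1],
\end{equation}
the second of which is a connected model.

\subsection{The Complexes with Compact Support}

For $v\mid\infty$ let $G_v=\mathrm{Gal}(\overline K_v/K_v)$ and $\mathfrak g_v=\Lie\cG\otimes_{O_K}\overline K_v$. For a family $(B_v)_{v\mid\infty}$ of complexes of $G_v$-modules, let $C_\infty(B_v)$ be the sum of their cochain complexes. Let $C(X,\cG)$ be the global sections of the Godement resolution on the small \'etale site, formed with a conservative set of points that contains the $\Spec(\overline K_v)$. There is a natural map $C(X,\cG)\to C_\infty(\cG(\overline K_v))$.

For an abelian Lie group $H$ with finitely generated $\pi_0$, let $V(H)$ be the dual of $\Hom_{cont}(H,\R)$. The functor $V$ is exact, and there is a natural map $H\to V(H)$. The map $\Lie H\to V(H)$ has kernel $\pi_1(H)_\R$ and cokernel $\pi_0(H)_\R$. Write $V_v=V(\cG(\overline K_v))$. With $\mathfrak g_v$ in degree $-1$, define
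\begin{align*}
R\Gamma_c(\cG)&=\Cone\big(C(X,\cG)\to C_\infty([\mathfrak g_v\xrightarrow{\exp}\cG(\overline K_v)])\big)[-1],\\
R\Gamma_{c,\R}(\cG)&=\Cone\big(C(X,\cG)_\R\to C_\infty([\mathfrak g_v\to V_v])\big)[-1],\\
R\Gamma_{ar}(\cG)&=\Cone\big(C(X,\cG)_\R\to C_\infty(V_v)\big)[-1].
\end{align*}
We extend these functors to 1-motives by taking total complexes. They send short exact sequences to short exact sequences of complexes. We write $H^n_c$ and $H^n_{ar}$ for the cohomology of the first and the third. The second has cohomology $(H^n_c)_\R$. The exact sequence
\begin{equation}\label{eq_ses}
0\to R\Gamma_{ar}(\cM)\to R\Gamma_{c,\R}(\cM)\to C_\infty(\mathfrak g_v)\to0
\end{equation}
shows that $H^n_{ar}=(H^n_c)_\R$ for $n\ne0,1$, and gives an exact sequence
\begin{equation}\label{eq_period}
0\to H^0_{ar}(\cM)\to H^0_c(\cM)_\R\to(\Lie\cM)_\R\to H^1_{ar}(\cM)\to H^1_c(\cM)_\R\to0.
\end{equation}
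For a group $\cG$, an element of $H^0_c(\cG)$ is a pair $(x,\xi)\in\cG(X)\times(\Lie\cG)_\R$ with $x=\exp\xi$, and it is sent to $\pm\xi$.

Replacing ordinary cohomology at infinity by Tate cohomology does not change $H^n_c(\cG)$ for $n\geq2$, and $\mathfrak g_v$ has no Tate cohomology. So for $\Z$-constructible sheaves, for $\Gm$, and for extensions of the former by the latter, our $H_c^n$ with $n\ge2$ are the groups of \cite[II.2]{Mil06}. We use three facts from there.

\begin{itemize}
\item[(F1)] \cite[II.2.6]{Mil06} $H^n_c(\Gm)=0$ for $n=2$ and $n\geq4$, and the local invariants induce an isomorphism $\tr:H^3_c(\Gm)\to\Q/\Z$.
\item[(F2)] (Artin--Verdier duality \cite[II.3]{Mil06}) Let $\cF$ be a $\Z$-constructible sheaf. For $n\le1$, the groups $H^n_c(\cF)$ and $\Ext^n(\cF,\Gm)$ are finitely generated and $H_c^{3-n}(\cF)\simeq\Ext^n(\cF,\Gm)^D$. The group $\Ext^2(\cF,\Gm)$ is torsion. All these groups are finite if $\cF$ is constructible.
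\item[(F3)] If $\cF$ is constructible, then $\prod_n[H^n_c(\cF)]^{(-1)^n}=1$.
\end{itemize}
Fact (F3) is Tate's formula \cite[II.2.13]{Mil06}. The factor $\prod_{v\mid\infty}[\cF(K_v)]$ in that formula disappears because we use ordinary cohomology at infinity.

Let $O_v^h$ be the henselization at a finite place $v$, with fraction field $K_v^h$. If $\cG$ is a connected model, smoothness and Lang's theorem give
\begin{equation}\label{eq_lang}
H^n(O_v^h,\cG)=0\qquad(n>0).
\end{equation}
The localization sequence at the generic point then becomes
\begin{equation}\label{eq_loc}
\cdots\to H^n_c(\cG)\to H^n(K,G)\to\bigoplus_{\text{all }v}P^n_v\to H^{n+1}_c(\cG)\to\cdots.
\end{equation}
Here $P^n_v=H^n(K_v,G)$ for $n\geq1$. For finite $v$, $P^0_v=G(K_v^h)/\cG(O_v^h)$ and $P_v^{-1}=0$. For infinite $v$, $P^0_v=\pi_0(G(K_v))$ and $P^{-1}_v=\pi_1(G(K_v))$.

\subsection{The Regulator Pairing}

Put $E^n(\cM)=\Ext^n(\cM,\Gm)$ for $n=0,1$, and $E^n(\cM)=0$ otherwise. An element of $E^0(\cM)$ is a morphism of complexes $\cM\to\Gm$. An element $\varepsilon$ of $E^1(\cM)$ is the class of an exact sequence of $\Z$-constructible 1-motives
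\[0\to\Gm\to[\cY\to\widetilde\cG]\to\cM\to0.\]
We write $\partial_\varepsilon$ for its connecting maps.

\begin{lemma}\label{lem_ext}
\begin{enumerate}
\item[(1)] If $\cG$ is a connected model, then $E^n(\cG)=\Ext^n_K(G,\Gm)$ for $n=0,1$.
\item[(2)] The groups $E^n(\cM)$ are finitely generated.
\item[(3)] If $0\to\cM_1\to\cM_2\to\cM_3\to0$ is exact, then the last map in the exact sequence
\[0\to E^0(\cM_3)\to E^0(\cM_2)\to E^0(\cM_1)\to E^1(\cM_3)\to E^1(\cM_2)\to E^1(\cM_1)\]
has finite cokernel, and $e(\cM_2)=e(\cM_1)+e(\cM_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $H$ be a power of $\cG$. It is regular with integral fibres, so its vertical divisors come from $X$. Hence a unit on $H_K$ with value $1$ at the origin is a unit on $H$. Likewise, a line bundle on $H_K$ rigidified at the origin extends uniquely to a rigidified line bundle on $H$. Characters and extensions by $\Gm$ are described by such data on the powers of $\cG$.

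(2) From \eqref{eq_chev} we get an exact sequence
\[0\to\Hom_K(G,\Gm)\to\hat T^{G_K}\to A^t(K)\to\Ext^1_K(G,\Gm)\to H^1(K,\hat T),\]
where $\hat T$ is the character group and $A^t$ is the dual abelian variety. The last group is finite. So (2) follows from (1), (F2), the Mordell--Weil theorem and \eqref{eq_filt}.

(3) For a suitable finite extension $L/K$, with $\pi:\Spec(O_L)\to X$, there is a map $\cY\to(\pi_*\Z)^m$ with constructible kernel. By (F2), $\Ext^1(\pi_*\Z,\Gm)$ is finite, being dual to $\Pic(O_L)^D$. As $\Ext^2$ is torsion, it follows that
\begin{equation}\label{eq_Y}
\Ext^2(\cY[1],\Gm)=E^1(\cY)\ \text{ is finite.}
\end{equation}
Also $\Ext^2(\Phi,\Gm)$ is torsion and $E^n(\cN)$ is finite. So $e$ is additive along \eqref{eq_filt}, and
\[ e(\cM)=e(\Phi)-e(\cY)+\rk\hat T^{G_K}-\rk A(K).\]
By (F2), $e$ is additive on $\Z$-constructible sheaves and vanishes on constructible ones. The sequences formed by the $\Phi_i$, $\cY_i$, $T_i$ and $A_i$ are exact up to constructible sheaves or finite groups. Hence $e$ is additive, and counting ranks shows that the cokernel is finite.
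\end{proof}

For $v\mid\infty$, identify $V(\overline K_v^\times)$ with $\R$ by $z\mapsto[K_v:\R]\log|z|$. Then $H^1_{ar}(\Gm)$ is the cokernel of the logarithmic embedding $(O_K^\times)_\R\to\bigoplus_{v\mid\infty}\R$. The sum of the coordinates gives an isomorphism $\deg:H^1_{ar}(\Gm)\to\R$.

\begin{defn}
The \emph{regulator maps} $\rho^n:H^n_{ar}(\cM)\to\Hom(E^{1-n}(\cM),\R)$ and the \emph{duality maps} $t^n:H^n_c(\cM)\to E^{3-n}(\cM)^D$ are given, for $\phi\in E^0(\cM)$ and $\varepsilon\in E^1(\cM)$, by
\[\rho^0(x)(\varepsilon)=\deg\partial_\varepsilon x,\quad \rho^1(x)(\phi)=\deg\phi_*x,\quad
t^2(x)(\varepsilon)=\tr\partial_\varepsilon x,\quad t^3(x)(\phi)=\tr\phi_*x.\]
\end{defn}

These maps are natural in $\cM$. They also commute, up to sign, with the connecting maps of a short exact sequence $\xi$, because $\phi_*\partial_\xi=\partial_{\phi_*\xi}$. For a $\Z$-constructible sheaf, $t^n$ is the isomorphism of (F2).

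\section{Admissible 1-Motives}

\subsection{Definitions}

\begin{defn}\label{def_adm}
A $\Z$-constructible 1-motive $\cM$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $H^n_c(\cM)$ is finitely generated for $n\leq1$ and zero for $n\geq4$;
\item[(A2)] $t^2$ and $t^3$ have finite kernel and cokernel;
\item[(A3)] $\rho^0$ and $\rho^1$ are isomorphisms.
\end{enumerate}
\end{defn}

Let $\cM$ be admissible. Then $H^2_c$ and $H^3_c$ are torsion. Put $D^n(\cM)=\Hom(E^{3-n}(\cM),\Q)$, which is zero unless $n=2,3$. An extension of a $\Q$-vector space by a finite group splits uniquely. So the natural map $D^n(\cM)\to E^{3-n}(\cM)^D$ lifts uniquely through $t^n$ to
\[\alpha^n:D^n(\cM)\to H^n_c(\cM).\]
For $n=2,3$, the kernel of $\alpha^n$ is a lattice in $D^n(\cM)$ and its cokernel is finite. By uniqueness, $\alpha^n$ is natural and commutes with connecting maps up to sign.

\begin{defn}
The \emph{Weil-\'etale cohomology groups} of an admissible $\cM$ are the finitely generated groups
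\[H^n_W(\cM)=\cok(\alpha^n)\oplus\ker(\alpha^{n+1}).\]
\end{defn}

If $t^n$ is bijective, then $\ker\alpha^n=(E^{3-n})^*$ and $\cok\alpha^n=(E^{3-n}_{tor})^D$. So for the extension by zero of $j_*M$, the groups $H^2_W$ and $H^3_W$ are those of \cite{Tra16}.

\subsection{Main Properties}

\begin{prop}\label{prop_adm}
\begin{enumerate}
\item[(1)] Extensions and direct factors of admissible 1-motives are admissible.
\item[(2)] If two terms of a short exact sequence of $\Z$-constructible sheaves are admissible, so is the third.
\item[(3)] If $\cY$ is as in Definition \ref{def_motive} and is admissible, then $\cY[1]$ is admissible and $H^n_W(\cY[1])=H^{n+1}_W(\cY)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Direct factors are clear. Let $0\to\cM_1\to\cM_2\to\cM_3\to0$ be exact with admissible outer terms. The long exact sequence gives (A1). The map $H^1_c(\cM_3)\to H^2_c(\cM_1)$ goes from a finitely generated group to a torsion group, so its image is finite. Thus the six groups $H^2_c(\cM_i)$, $H^3_c(\cM_i)$, with zeros at both ends, form an exact sequence modulo finite groups. By Lemma \ref{lem_ext}(3), so do the six groups $E^n(\cM_i)^D$. The five lemma modulo finite groups gives (A2). The five lemma for $H^0_{ar}$ and $H^1_{ar}$ gives (A3).

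(2) Conditions (A1) and (A2) always hold, by (F2). For (A3), use the five lemma.

(3) We have $E^0(\cY[1])=0$ and $E^1(\cY[1])=E^0(\cY)$. The extension attached to $\phi\in E^0(\cY)$ is $[\cY\xrightarrow{\phi}\Gm]$, and its connecting map is $\pm\phi_*$. By \eqref{eq_Y}, $H^2_c(\cY)$ is finite and $H^0_{ar}(\cY)=0$. So all the data for $\cY[1]$ are those for $\cY$, shifted by one.
\end{proof}

Call a homomorphism $f:\cG\to\cG'$ of connected models a \emph{generic isogeny} if $f_K$ is an isogeny. Nothing is required on the closed fibres. Let $k_v$ be the residue field at $v$, let $N(v)=[k_v]$, and put $\mu_v(\cG)=[\cG(k_v)]\,N(v)^{-\dim G}$.

\begin{prop}\label{prop_isog}
Let $f:\cG\to\cG'$ be a generic isogeny, and let $h^n$ be the cohomology groups of the cone of $R\Gamma_c(f)$. They are finite, they vanish for $n\geq3$, and
\[\prod_n[h^n]^{(-1)^n}=[\Lie\cG':df(\Lie\cG)]\prod_{v\nmid\infty}\frac{\mu_v(\cG')}{\mu_v(\cG)},\]
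where almost all factors equal $1$. Moreover, $\cG$ is admissible if and only if $\cG'$ is.
\end{prop}

\begin{proof}
Choose a dense open $u:U\to X$ over which $f$ is finite, \'etale and surjective, with kernel $\cF$. At points of $U$, the map $df$ is bijective and $\mu_v(\cG)=\mu_v(\cG')$. Let $\cK$ be the cone of $f$ on the small \'etale site. There is a distinguished triangle
\[u_!\cF[1]\to\cK\to\bigoplus_{v\notin U}i_{v*}i_v^*\cK.\]
At an infinite place, the cone of the map induced on $[\mathfrak g_v\to\cG(\overline K_v)]$ is $\cF(\overline K_v)[1]$. So the cone of $R\Gamma_c(f)$ is an extension of $\bigoplus_{v\notin U}R\Gamma(O_v^h,\cK)$ by $R\Gamma_c(u_!\cF)[1]$. The latter has finite cohomology in degrees $\le2$, and it contributes $1$ by (F3).

By \eqref{eq_lang}, $R\Gamma(O^h_v,\cK)$ is the complex $\cG(O_v^h)\to\cG'(O_v^h)$ in degrees $-1,0$. It has the same kernel and cokernel as the map $f_v:\cG(O_v)\to\cG'(O_v)$ over the completion. Indeed, $f_v$ has open image and $\cG'(O_v^h)$ is dense. Also, a point of $\cG(O_v)$ that maps into $\cG'(O_v^h)$ is algebraic over $K$, so it lies in $\cG(O_v^h)$.

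Give $\cG(O_v)$ and $\cG'(O_v)$ the Haar measures defined by their integral Lie algebras. By smoothness, their volumes are $\mu_v(\cG)$ and $\mu_v(\cG')$. The image of $f_v$ has volume $|\det df|_v\,\mu_v(\cG)/[\ker f_v]$. Therefore
\[\frac{[\cok f_v]}{[\ker f_v]}=|\det df|_v^{-1}\,\frac{\mu_v(\cG')}{\mu_v(\cG)}.\]
The product over $v\notin U$ is the stated formula.

Finally, $f$ induces isomorphisms on $H^n_{ar}$ by \eqref{eq_ses}, and on $E^n\otimes\Q$ by Lemma \ref{lem_ext}(1). Together with the properties of the $h^n$, this gives the last assertion.
\end{proof}

\begin{lemma}\label{lem_link}
Let $\cG$ and $\cG'$ be connected models and $g:\cG_K\to\cG'_K$ an isogeny. There are generic isogenies $\cG\leftarrow\cG''\to\cG'$ whose generic fibres are the identity and $g$.
\end{lemma}

\begin{proof}
The closure of the graph of $g$ in $\cG\times\cG'$ is a flat group scheme, smooth outside finitely many fibres. Take for $\cG''$ the identity component of its group smoothening \cite[7.1/5]{BLR90}.
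\end{proof}

\section{Euler Characteristics of Admissible 1-Motives}

\subsection{Construction}

We use the lines $|V|$ and the elements $\omega(B)\in|B_\R|$ of the appendix. Let $\cM$ be admissible. Through $\rho^0$ and $\rho^1$, the sequence \eqref{eq_period} becomes
\begin{equation}\label{eq_reg}
0\to D^2(\cM)_\R\to H^0_c(\cM)_\R\to(\Lie\cM)_\R\to D^3(\cM)_\R\to H^1_c(\cM)_\R\to0.
\end{equation}
Since $H^n_W(\cM)_\R=H^n_c(\cM)_\R\oplus D^{n+1}(\cM)_\R$, it identifies
\[\Delta(\cM)=|(\Lie\cM)_\R|^{-1}\otimes\bigotimes_n|H^n_W(\cM)_\R|^{(-1)^n}\]
with $\R_{>0}$.

\begin{defn}
The \emph{Euler characteristic} $\chi(\cM)$ is the inverse of the positive real number that corresponds to
\[\omega(\cM)=\omega(\Lie\cM)^{-1}\otimes\bigotimes_n\omega(H^n_W(\cM))^{(-1)^n}\in\Delta(\cM).\]
\end{defn}

Thus $\chi(\cM)$ is $\prod_n[H^n_W(\cM)_{tor}]^{(-1)^n}$ times the determinant of \eqref{eq_reg} with respect to integral bases. In Proposition \ref{prop_adm}(3) we have $\chi(\cY[1])=\chi(\cY)^{-1}$.

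\subsection{Simple Computations}

Let $h$, $R$, $w$ and $d_K$ be the class number, the regulator, the number of roots of unity and the discriminant of $K$.

\begin{prop}\label{prop_basic}
Constructible sheaves are admissible, with $\chi=1$. The groups $i_{v*}\Z$, $\Z$, $\Ga$ and $\Gm$ are admissible, and
\[\chi(i_{v*}\Z)=\frac1{\log N(v)},\quad\chi(\Z)=\frac{hR}{w},\quad\chi(\Ga)=1,\quad
\chi(\Gm)=\frac{w\sqrt{|d_K|}}{2^{r_1}(2\pi)^{r_2}hR}.\]
Their invariants $e$ are $-1$, $r_1+r_2-1$, $0$ and $1$.
\end{prop}

\begin{proof}
For constructible sheaves use (F2) and (F3).

For $i_{v*}\Z$ we have $H^0_c=\Z$, $H^1_c=0$ and $E^0=0$. The group $E^1\simeq\Z$ is generated by
\begin{equation}\label{eq_neron}
0\to\Gm\to\Gm^{(v)}\xrightarrow{\ord_v}i_{v*}\Z\to0,
\end{equation}
where $\Gm^{(v)}$ is the open subgroup of the N\'eron lft-model of $\Gm$ whose sections are the units away from $v$. For such a unit $x$, the product formula gives $\sum_{v'\mid\infty}\log|x|_{v'}=\ord_v(x)\log N(v)$. So $\rho^0$ pairs the two generators to $\pm\log N(v)$. The only nonzero Weil-\'etale groups are $H^0_W=\Z$ and $H^1_W=(E^1)^*$.

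For $\Z$ we have $H^0_c=0$, $H^1_c=(\bigoplus_{v\mid\infty}\Z)/\Z$, $E^0=O_K^\times$ and $E^1=\Pic(X)$. The map $\rho^1$ is the classical regulator pairing, with determinant $R$. Also $H^2_W=\Pic(X)^D\oplus(O_K^\times)^*$ and $[H^3_W]=w$.

For $\Ga$, the complex $R\Gamma_c$ is $O_K=\Lie\Ga$ in degree $0$, and all $E^n$ and $H^n_{ar}$ vanish.

For $\Gm$ we have $E^0=\Z$, $E^1=0$, $H^0_{ar}=0$ and $\rho^1=\deg$. So $\Gm$ is admissible by (F1), with $H^2_W=\Z$ and $H^3_W=0$. Let $m$ be the index of the totally positive units in $O_K^\times$. Then $H^1_c$ is the narrow class group, of order $2^{r_1}h/m$, and $H^0_c=\{\xi\in K_\R:\exp\xi\in O_K^\times\}$. The sequence \eqref{eq_reg} is
\[0\to(H^0_c)_\R\to K_\R\xrightarrow{\pm\mathrm{Tr}}\R\to0.\]
On $K_\R$ use the coordinates $x_v=[K_v:\R]\,\mathrm{Re}\,\xi_v$, and $y_v=\mathrm{Im}\,\xi_v$ for complex $v$. Then $O_K$ has covolume $\sqrt{|d_K|}$ and $\mathrm{Tr}=\sum x_v$. The lattice $H^0_c$ has covolume $(2\pi)^{r_2}mR/w$ in $\ker\mathrm{Tr}$. Hence $\chi(\Gm)^{-1}=(2^{r_1}h/m)\cdot(2\pi)^{r_2}mR/(w\sqrt{|d_K|})$.
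\end{proof}

\begin{prop}\label{prop_push}
Let $L/K$ be finite and $\pi:\Spec(O_L)\to X$. Let $\cG$ be one of $i_{v*}\Z$, $\Z$, $\Gm$ over $O_L$. Then $\pi_*\cG$ is admissible, with the same $e$ and $\chi$ as $\cG$.
\end{prop}

\begin{proof}
By Shapiro's lemma, $\cG$ and $\pi_*\cG$ have the same groups $H_c^n$ and $H^n_{ar}$, the same Lie algebra and the same sequence \eqref{eq_period}. The norm $\pi_*\Gm\to\Gm$ respects $\tr$ and $\deg$. So it induces maps $E^n(\cG)\to E^n(\pi_*\cG)$ compatible with $t$ and $\rho$. These maps are bijective, by (F2) in the first two cases and by Lemma \ref{lem_ext}(1) in the third.
\end{proof}

Let $A$ be an abelian variety over $K$ with N\'eron model $\cA$, and let $c_v=[A(K_v):\cA^0(O_v)]$. Let $\Omega_A$ be the volume of $A(K_\R)$ for the Haar measure in which $\Lie\cA$ has covolume $1$. Let $R_A$ be the absolute determinant of the N\'eron--Tate pairing between $A(K)$ and $A^t(K)$ modulo torsion. If $\Sha(A)$ is finite, put
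\begin{equation}\label{eq_BSD}
B(A)=\frac{\Omega_A\,R_A\,[\Sha(A)]\prod_{v\nmid\infty}c_v}{[A(K)_{tor}][A^t(K)_{tor}]}.
\end{equation}
The full Birch and Swinnerton-Dyer conjecture says that $\Sha(A)$ is finite, that $L(A,s)$ continues to $s=1$, and that $L(A,s)\sim B(A)(s-1)^{\rk A(K)}$.

\begin{prop}\label{prop_abelian}
The group $H^1_c(\cA^0)$ surjects onto $\Sha(A)$. If $\Sha(A)$ is finite, then $\cA^0$ is admissible, $e(\cA^0)=-\rk A(K)$ and $\chi(\cA^0)=B(A)^{-1}$.
\end{prop}

\begin{proof}
Write $\pi_i=\pi_i(A(K_\R))$. From \eqref{eq_loc} we get an exact sequence
\begin{equation}\label{eq_ab}
0\to\pi_1\to H^0_c\to A(K)\to\pi_0\oplus\bigoplus_{v\nmid\infty}P_v^0\to H^1_c\to\Sha(A)\to0,
\end{equation}
with $[P^0_v]=c_v$. Now assume that $\Sha(A)$ is finite. By Lemma \ref{lem_ext}(1), $E^0=0$ and $E^1=A^t(K)$.

We use global duality for $A$ \cite[I.6.13, I.6.14, I.6.26]{Mil06}. The map $H^n(K,A)\to\bigoplus_vH^n(K_v,A)$ is bijective for $n\geq2$. For $n=1$, the sum of the local Tate pairings identifies its cokernel with $A^t(K)^D$. By \eqref{eq_loc}, $H^n_c=0$ for $n\geq3$, and $H^2_c$ is this cokernel. The local Tate pairing with $\varepsilon\in A^t(K)$ is $\mathrm{inv}_v\circ\partial_\varepsilon$. Hence $t^2$ is bijective.

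Next, $H^0_{ar}=\cA^0(X)_\R=A(K)_\R$ and $H^1_{ar}=0$. Let $\widetilde\cG$ be the extension with class $\varepsilon$. For each place $v$ there is a unique continuous homomorphism $\lambda_v:\widetilde\cG(K_v)\to\R$ extending $\log|\cdot|_v$. By \cite[Theorem 1.9]{Blo80}, the N\'eron--Tate pairing of $x\in A(K)$ with $\varepsilon$ is $\pm\sum_v\lambda_v(\tilde x)$ for any lift $\tilde x\in\widetilde\cG(K)$. After replacing $x$ by a multiple, we can take $\tilde x\in\widetilde\cG(X)$. The finite places then contribute nothing, as $\widetilde\cG(O_v)$ is compact. The remaining sum is $\pm\deg\partial_\varepsilon x$. So $\rho^0$ is the height pairing up to sign, and $\cA^0$ is admissible.

We have $H^1_W=H^1_c\oplus A^t(K)^*$ and $H^2_W=A^t(K)_{tor}^D$. By \eqref{eq_ab} and Lemma \ref{lem_tors},
\[\omega(H^0_c)\,\omega(H^1_c)^{-1}=\omega(\pi_1)\,\omega(A(K))\,[\pi_0]\,[\Sha(A)]\prod_vc_v.\]
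Moreover $(H^0_c)_\R=H^0_{ar}\oplus(\pi_1)_\R$, and $(\pi_1)_\R$ maps isomorphically onto $(\Lie\cA)_\R$. Under \eqref{eq_reg}, the element $[\pi_0]\,\omega(\pi_1)/\omega(\Lie\cA)$ becomes $\Omega_A$, and $\omega(A(K))/\omega(A^t(K)^*)$ becomes $R_A/[A(K)_{tor}]$. Thus $\omega(\cA^0)$ becomes $B(A)$.
\end{proof}

\subsection{Multiplicative Property}

\begin{prop}\label{prop_mult}
\begin{enumerate}
\item[(1)] If $0\to\cM_1\to\cM_2\to\cM_3\to0$ is an exact sequence of admissible 1-motives, then $\chi(\cM_2)=\chi(\cM_1)\chi(\cM_3)$.
\item[(2)] If $f:\cG\to\cG'$ is a generic isogeny of admissible connected models, then $\chi(\cG')/\chi(\cG)=\prod_{v\nmid\infty}\mu_v(\cG')/\mu_v(\cG)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\mathsf H$ be the long exact sequence of the groups $H^n_c(\cM_i)$, with this group in position $3n+i$. Let $\mathsf D$ be the corresponding sequence of the $D^n(\cM_i)$. It is exact by Lemma \ref{lem_ext}(3). Together with the sequence of Lie algebras, these give an isomorphism
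\begin{equation}\label{eq_delta}
\Delta(\cM_2)\simeq\Delta(\cM_1)\otimes\Delta(\cM_3).
\end{equation}
The maps $\rho$ identify $\mathsf D_\R$ with the long exact sequence of $H_{ar}$, up to signs. So Lemma \ref{lem_nine}, applied to the sequences \eqref{eq_ses} for the three $\cM_i$, shows that \eqref{eq_delta} respects the identifications with $\R_{>0}$.

It remains to show that $\omega(\cM_2)\,\omega(\cM_1)^{-1}\omega(\cM_3)^{-1}=1$ under \eqref{eq_delta}. By smoothness the sequence of Lie algebras is exact over $\Z$, so it contributes $1$. After changing signs in $\mathsf D$, the maps $\alpha^n$ form a morphism $\alpha:\mathsf D\to\mathsf H$. Its kernel $\mathsf K$ and cokernel $\mathsf Q$ are complexes of finitely generated groups with finite cohomology. The remaining contribution is
\[\bigotimes_m\omega(\mathsf Q^m)^{(-1)^m}\otimes\bigotimes_m\omega(\mathsf K^m)^{(-1)^{m+1}}.\]
As $\mathsf H$ and $\mathsf D$ are exact, $H^m(\mathsf Q)\simeq H^{m+1}(\mathrm{im}\,\alpha)\simeq H^{m+2}(\mathsf K)$. By Lemma \ref{lem_tors}, the two factors cancel.

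(2) The map $f$ identifies the sequences \eqref{eq_reg} for $\cG$ and $\cG'$. Repeat the argument of the last paragraph with the long exact sequence $H^n_c(\cG)\to H^n_c(\cG')\to h^n$, taking $D^n=0$ for the third term. Since $\omega(\Lie\cG)=[\Lie\cG':df(\Lie\cG)]\,\omega(\Lie\cG')$, we get
\[\frac{\chi(\cG')}{\chi(\cG)}=\frac{\prod_n[h^n]^{(-1)^n}}{[\Lie\cG':df(\Lie\cG)]}.\]
Now use Proposition \ref{prop_isog}.
\end{proof}

\section{L-functions of $\Z$-Constructible 1-Motives}

\subsection{Special Values of L-functions}

For a finite place $v$, let $F_v$ be the geometric Frobenius and let $\ell$ be a prime not dividing $N(v)$. For a representation $W$ of $F_v$, put $Q_v(W,s)=\det(1-N(v)^{-s}F_v\mid W)$.

\begin{defn}
The L-function of $\cM=[\cY\to\cG]$ is $L(\cM,s)=\prod_{v\nmid\infty}L_v(\cM,s)$, where
\[L_v(\cM,s)=\frac{Q_v(V_\ell\,\cG^0_v,s)\;Q_v(\cY_{\bar v}\otimes\Q,s)}{Q_v(\Phi_{\bar v}\otimes\Q,s)}\]
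and $V_\ell\,\cG^0_v$ is the rational Tate module of the identity component of the fibre at $v$.
\end{defn}

The L-function is multiplicative in short exact sequences. Decomposing $\cG^0_v$ into its unipotent, toric and abelian parts shows that each $Q_v$ has rational coefficients independent of $\ell$. The eigenvalues of $F_v$ have absolute value at most $1$, so $Q_v>0$ for real $s>0$. The same decomposition gives
\begin{equation}\label{eq_mu}
L_v(\cG,0)=\mu_v(\cG)\quad\text{for a connected model }\cG.
\end{equation}
The L-functions of $i_{v*}\Z$, $\Z$, $\Ga$, $\Gm$ and $\cA^0$ are
\[(1-N(v)^{-s})^{-1},\qquad\zeta_K(s),\qquad1,\qquad\zeta_K(s+1)^{-1},\qquad L(A,s+1)^{-1}.\]
In Proposition \ref{prop_push} we have $L(\pi_*\cG,s)=L(\cG,s)$.

\begin{proof}[Proof of Theorem \ref{main}]
Put $\Lambda(\cM,s)=L(\cM,s)L(A,s+1)$. Spreading out \eqref{eq_chev} shows that, up to finitely many factors $Q_v^{\pm1}$, this is the quotient of Artin L-functions
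\begin{equation}\label{eq_artin}
\frac{L(\Phi_{\overline K},s)}{L(\cY_{\overline K},s)\,L(\hat T,s+1)}.
\end{equation}
So it is meromorphic.

\emph{Step 1: the sign.} Let $W$ be a rational Artin representation. Then $L(W,s)$ is positive for $s>1$ and has a pole of order $a=\dim W^{G_K}$ at $s=1$. So it has sign $(-1)^a$ just to the left of $1$. Its root number is $1$ by \cite{FQ73}, and its gamma factors are positive on $(0,1)$. By the functional equation, it has sign $(-1)^a$ just to the right of $0$. By \eqref{eq_artin}, $\Lambda^*(\cM,0)$ therefore has sign $(-1)^{a(\cM)}$.

When $\cM$ is admissible and $\Sha(A)$ is finite, define its defect
\[\delta(\cM)=\Big(\ord_{s=0}\Lambda(\cM,s)-e(\cM)-\rk A(K),\ \log\frac{|\Lambda^*(\cM,0)|}{\chi(\cM)B(A)}\Big)\in\Z\times\R.\]
Call $\cM$ \emph{good} if $\delta(\cM)$ is defined and is zero. We use two properties of $\delta$.
\begin{itemize}
\item[(a)] It is additive in a short exact sequence in which one outer term has no abelian part and the other has the same abelian part as the middle term. This follows from Lemma \ref{lem_ext}(3) and Proposition \ref{prop_mult}(1).
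\item[(b)] Suppose the generic fibres of two connected models are related by an isogeny that induces an isomorphism of abelian parts. If the defect of one is defined, so is that of the other, and they are equal. This follows from Lemmas \ref{lem_link} and \ref{lem_ext}(1), Propositions \ref{prop_isog} and \ref{prop_mult}(2), and \eqref{eq_mu}.
\end{itemize}
By the analytic class number formula at $s=0$ and $s=1$, all the objects of Propositions \ref{prop_basic} and \ref{prop_push} are good.

\emph{Step 2: every $\Z$-constructible sheaf $\cF$ is good.} Let $M$ be a finitely generated discrete Galois module over $K$ or over $k_v$, and let $\iota$ be $j$ or $i_v$ accordingly. By Artin induction, there are $n\geq1$, permutation modules $P_1,P_2$, and a map $M^n\oplus P_1\to P_2$ with finite kernel and cokernel. After applying $\iota_*$, the kernel and cokernel are constructible.

The sheaves $\iota_*P_i$ are sums of sheaves covered by Proposition \ref{prop_push}. For $\iota=i_v$ this uses that every finite extension of $k_v$ is a residue field of some $O_L$. By Proposition \ref{prop_adm}, $\iota_*M$ is admissible. By (a), $n\,\delta(\iota_*M)=0$, so $\iota_*M$ is good.

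The kernel and cokernel of $\cF\to j_*j^*\cF$ are finite sums of sheaves $i_{v*}M$. Hence $\cF$ is good. By Proposition \ref{prop_adm}(3), so is $\cY[1]$.

\emph{Step 3: every connected model $\cG$ with $A=0$ is good.} Here $G=T\times\Ga^u$. Apply Artin induction to $\hat T$. We get $n\ge1$ and products $\mathcal T_1,\mathcal T_2$ of groups $\pi_*\Gm$ such that $\cG^n\times\mathcal T_1$ and $\mathcal T_2\times\Ga^{un}$ have isogenous generic fibres. By (b), the first is good. So $\cG$ is admissible and $n\,\delta(\cG)=0$.

\emph{Step 4: arbitrary connected models.} Choose a torus $T'$ and an isogeny $T\times T'\to(\mathrm{Res}_{L/K}\Gm)^m$. Let $\mathcal T'$ be the connected N\'eron model of $T'$, and put $\cH=(\pi_*\Gm)^m\times\Ga^u$. Pushing out \eqref{eq_chev} gives an isogeny $G\times T'\to G'$ over $A$, where $G'$ is an extension of $A$ by $\cH_K$.

We claim that, after rescaling $\Ga^u$, this extension is the generic fibre of an exact sequence of connected models
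\begin{equation}\label{eq_model}
0\to\cH\to\cG'\to\cA^0\to0.
\end{equation}
For a factor $\pi_*\Gm$, we have $\Ext^1_X(\cA^0,\pi_*\Gm)=\Ext^1_{O_L}(\cA^0_{O_L},\Gm)$. This equals $\Ext^1_L(A,\Gm)$ by Lemma \ref{lem_ext}(1). An extension of $A$ by $\Ga$ is given by a torsor on $A$ and an isomorphism of torsors on $A^2$, subject to associativity and commutativity. Coherent cohomology commutes with localization, so a nonzero integer multiple of these data extends to $\cA^0$. The identities persist by flatness. This proves the claim.

Suppose that $\Sha(A)$ is finite. Then $\cA^0$ is good by Proposition \ref{prop_abelian}. So $\cG'$ is good by \eqref{eq_model} and (a), and $\cG\times\mathcal T'$ is good by (b). Since $\mathcal T'$ is good by Step 3, so is $\cG$.

Conversely, suppose that $H^1_c(\cG)$ is finitely generated. Then so is $H^1_c(\cG')$, by Step 3, Lemma \ref{lem_link} and Proposition \ref{prop_isog}. As $H^2_c(\cH)=0$, this group surjects onto $H^1_c(\cA^0)$, and hence onto the torsion group $\Sha(A)$. So $\Sha(A)$ is finite.

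\emph{Step 5: conclusion.} If $\Sha(A)$ is finite, the four quotients in \eqref{eq_filt} are good. So $\cM$ is good, by Proposition \ref{prop_adm}(1) and (a). With Step 1, this proves (2) and half of (1).

If $\cM$ is admissible, then $H^1_c(\cM)$ is finitely generated. So are $H^0_c(\cY[1])$, $H^0_c(\Phi)$ and $H^2_c(\cN)$, by (F2). Hence $H^1_c(\cG^0/\cN)$ is finitely generated, and $\Sha(A)$ is finite by Step 4. This proves (1). Part (3) follows from (1) and (2).
\end{proof}

\begin{rmk}
Let $M$ be a Galois lattice and $u:\Spec(O_{K,S})\to X$ the inclusion. The sheaf $\cF=u_!u^*j_*M$ has L-function $L_S(M,s)$, and $E^1(\cF)$ is finite by \eqref{eq_Y}. So the order of $L_S(M,s)$ at zero is $\rk\Hom(\cF,\Gm)$, and
\[L^*_S(M,0)=(-1)^{\rk M^{G_K}}\chi(\cF).\]
This is the main theorem of \cite{Tra16} with the sign determined.
\end{rmk}

\subsection{Singular Arithmetic Surfaces}

In this subsection and the next, $K=\Q$. Let $Z$ be as in Theorem \ref{main_2}. By \cite[Theorem 5.1]{GLL15}, some section of an ample line bundle on $Z$ vanishes on no component of any fibre. The fibres are Cohen--Macaulay curves, so the zero scheme $D$ of this section is a relative effective Cartier divisor, finite over $\Z$. By Serre duality and Serre vanishing, after replacing $D$ by a multiple we have $H^0(Z_x,\mathcal O(-D))=0$ for every $x\in\Spec\Z$. This is what we mean by sufficiently ample. It implies that $D$ is a rigidificator in the sense of \cite[8.1]{BLR90}.

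\begin{proof}[Proof of Theorem \ref{main_2}]
By \cite[8.3/3, 8.4/2]{BLR90}, $\mathcal P$ is a smooth, locally separated algebraic space. The group $\mathcal R$ is a connected model without abelian part. At each geometric point $\bar x$ there is an exact sequence
\begin{equation}\label{eq_pic}
0\to H^0(Z_{\bar x},\mathcal O)^\times\to\mathcal R_{\bar x}\to\mathcal P_{\bar x}\to\Pic_{Z_{\bar x}}\to0.
\end{equation}
So the degrees on the reduced irreducible components of $Z_{\bar x}$ identify $\pi_0(\mathcal P_{\bar x})$ with the free abelian group on these components \cite[9.2]{BLR90}. The components of $Z_{\overline\Q}$ spread out over a finite \'etale cover of a dense open of $\Spec\Z$, and $\mathcal P/\mathcal P^0$ is constant there. Thus $\mathcal P$ is a $\Z$-constructible group with $a(\mathcal P)=c$. Its abelian part is $J$, again by \cite[9.2]{BLR90}.

Let $\bar x$ lie over a prime $p\neq\ell$. By Kummer theory, the groups $H^n(Z_{\bar x},\Q_\ell(1))$ for $n=0,1,2$ are
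\[V_\ell\big(H^0(Z_{\bar x},\mathcal O)^\times\big),\qquad V_\ell\Pic^0_{Z_{\bar x}},\qquad\pi_0(\mathcal P_{\bar x})\otimes\Q_\ell.\]
The trace formula and \eqref{eq_pic} therefore give $\zeta(Z,s+1)=L(\mathcal P,s)/L(\mathcal R,s)$. Now apply Theorem \ref{main}(3) to $\mathcal R$ and to $\mathcal P$.
\end{proof}

\subsection{Example: Kummer Motives}

Let $p$ be a prime and $\cM=[\Z\to\Gm^{(p)}]$, where $1\mapsto p$ and $\Gm^{(p)}$ is as in \eqref{eq_neron}. By (F2), the connecting map $H^2_c(i_{p*}\Z)\to H^3_c(\Gm)$ is bijective. So $R\Gamma_c(\Gm^{(p)})$ is the group $p^\Z$ in degree $0$, and its image in $(\Lie\cM)_\R=\R$ is $\Z\log p$. The complex $R\Gamma_c(\Z)$ is $\Z/2$ in degree $3$. Hence $H^0_W(\cM)\simeq\Z$, $H^2_W(\cM)\simeq\Z/2$, and the other groups vanish. We obtain $e(\cM)=0$, $a(\cM)=-1$ and $\chi(\cM)=2/\log p$. Indeed,
\[L(\cM,s)=\frac1{(1-p^{-s})\,\zeta(s+1)\,\zeta(s)}\longrightarrow-\frac2{\log p}\qquad(s\to0).\]

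\section{Appendix: Determinants and Torsion}

For a finite dimensional real vector space $V$, let $|V|$ be the set of nonzero elements of its top exterior power, modulo sign. It is a torsor under $\R_{>0}$, and $|0|=\R_{>0}$. A bounded exact complex $V^\bullet$ gives a canonical identification $\bigotimes_m|V^m|^{(-1)^m}=\R_{>0}$. It does not depend on the signs of the differentials.

For a finitely generated abelian group $B$, with basis $b_1,\dots,b_r$ modulo torsion, put
\[\omega(B)=[B_{tor}]^{-1}\,b_1\wedge\dots\wedge b_r\in|B_\R|.\]

\begin{lemma}\label{lem_tors}
Let $B^\bullet$ be a bounded complex of finitely generated groups with finite cohomology. Then $\bigotimes_m\omega(B^m)^{(-1)^m}$ is identified with $\prod_m[H^m(B^\bullet)]^{(-1)^{m+1}}$.
\end{lemma}

\begin{proof}
If $F\subset B$ is free of finite index, then $\omega(F)=[B:F]\,\omega(B)$. Given an exact sequence $0\to B'\to B\to B''\to0$, choose such subgroups $F'\subset B'$ and $F''\subset B''$, and let $F$ be the sum of $F'$ and a lift of $F''$. Then $[B:F]=[B':F'][B'':F'']$, so $\omega(B)=\omega(B')\omega(B'')$. Apply this to the cycles and boundaries of $B^\bullet$.
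\end{proof}

Consider a short exact sequence $0\to C_1\to C_2\to C_3\to0$ of complexes of real vector spaces, each with finite dimensional total cohomology. Put $|C|=\bigotimes_m|H^m(C)|^{(-1)^m}$. The long exact sequence gives $|C_2|\simeq|C_1|\otimes|C_3|$. The next lemma is the nine-diagram property of the determinant functor of Knudsen and Mumford \cite[Chapter I]{KM76}, taken modulo sign.

\begin{lemma}\label{lem_nine}
Let $(C_{ij})_{1\leq i,j\leq3}$ be a commutative diagram of such complexes whose rows and columns are short exact. The two isomorphisms
\[|C_{22}|\simeq|C_{11}|\otimes|C_{13}|\otimes|C_{31}|\otimes|C_{33}|,\]
obtained by starting from the middle row or from the middle column, coincide.
\end{lemma}

\begin{thebibliography}{FPR94}

\bibitem[Ana73]{Ana73} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

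\bibitem[Blo80]{Blo80} S. Bloch, \emph{A note on height pairings, Tamagawa numbers, and the Birch and Swinnerton-Dyer conjecture}, Invent. Math. 58 (1980).

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron Models}, Springer, 1990.

\bibitem[BF24]{BF24} A. Burungale and M. Flach, \emph{The conjecture of Birch and Swinnerton-Dyer for certain elliptic curves with complex multiplication}, Camb. J. Math. 12 (2024).

\bibitem[FM18]{FM18} M. Flach and B. Morin, \emph{Weil-\'etale cohomology and Zeta-values of proper regular arithmetic schemes}, Doc. Math. 23 (2018).

\bibitem[FS22]{FS22} M. Flach and D. Siebel, \emph{Special values of the zeta function of an arithmetic surface}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[FPR94]{FPR94} J.-M. Fontaine and B. Perrin-Riou, \emph{Autour des conjectures de Bloch et Kato}, in Motives, Proc. Sympos. Pure Math. 55, Part 1, 1994.

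\bibitem[FQ73]{FQ73} A. Fr\"ohlich and J. Queyrut, \emph{On the functional equation of the Artin L-function for characters of real representations}, Invent. Math. 20 (1973).

\bibitem[GLL15]{GLL15} O. Gabber, Q. Liu and D. Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).

\bibitem[GS22]{GS22} T. Geisser and T. Suzuki, \emph{Special values of L-functions of one-motives over function fields}, arXiv:2009.14504.

\bibitem[KM76]{KM76} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976).

\bibitem[Mil06]{Mil06} J. S. Milne, \emph{Arithmetic Duality Theorems}, second edition, 2006.

\bibitem[AM21]{AM21} A. Morin, \emph{Special values of L-functions on regular arithmetic schemes of dimension 1}, arXiv:2108.00811.

\bibitem[AM22]{AM22} A. Morin, \emph{Tori over number fields and special values at $s=1$}, arXiv:2210.09102.

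\bibitem[MS25]{MS25} A. Morin and T. Suzuki, \emph{Constructible tori over Dedekind schemes}, preprint, 2025.

\bibitem[BM14]{BM14} B. Morin, \emph{Zeta functions of regular arithmetic schemes at $s=0$}, Duke Math. J. 163 (2014).

\bibitem[Tra16]{Tra16} M.-H. Tran, \emph{Weil-\'etale cohomology and special values of L-functions}, arXiv:1611.01720.

\end{thebibliography}

\end{document}
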